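\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\declaretheorem[numberlike=equation]{theorem}
\declaretheorem[numberlike=equation]{lemma}
\declaretheorem[numberlike=equation]{corollary}
\declaretheorem[numberlike=equation]{definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mcsp}{\textsf{Max-CSP}}
\newcommand{\maxf}{\textsf{Max-CSP}(f)}
\newcommand{\val}{\textsf{val}}
\newcommand{\sign}{\textsf{sign}}
\newcommand{\mon}{\textsf{MON}}
\newcommand{\wmon}{\textsf{WMON}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\vecb}{\mathbf{b}}
\newcommand{\vecv}{\mathbf{v}}
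\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\vecmu}{\boldsymbol{\mu}}
\newcommand{\vecxi}{\boldsymbol{\xi}}

\title{Streaming Approximability of (Weak) Monarchy\\ and Symmetric Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}
\maketitle

\begin{abstract}
Chou, Golovnev, Shahrasbi, Sudan, and Velusamy proved that the monarchy predicate on $k\geq5$ variables cannot be non-trivially approximated by sketching algorithms in $o(\sqrt n)$ space. We prove the same bound for all single-pass streaming algorithms, as conjectured by Singer. We also locate the threshold for weak monarchies, in which the president has $j$ votes: the problem is streaming approximation resistant when $(3k)^{1/3}+1\leq j\leq k-2$, and is approximable in $O(\log n)$ space when $j\leq(3k)^{1/3}-1$. For each $k$ this leaves at most one balanced weak monarchy unclassified. Finally, we extend the sketching dichotomy of Chou, Golovnev, Sudan, and Velusamy to streaming algorithms for every symmetric Boolean predicate. In particular, $2/9$ is the optimal ratio for \textsf{Max-3AND} in $o(\sqrt n)$ space, as conjectured by Boyland, Hwang, Prasad, Singer, and Velusamy. All the lower bounds come from one construction, which orders the constraints so that a variable can be biased towards its planted value while its future occurrences say nothing more about whether its current literal is true.
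\end{abstract}

\section{Introduction}
This paper asks whether a single-pass streaming algorithm can approximate a Boolean constraint satisfaction problem (CSP) better than a sketch can. We begin with the terminology.

\paragraph{CSPs:} Fix a predicate $f\colon\{-1,1\}^k\to\{0,1\}$. An instance $\Psi$ of $\maxf$ on $n$ variables is a list of constraints, possibly with repetitions. A constraint $(\vecv,\vecb)$ consists of distinct indices $v_1,\dots,v_k\in[n]$ and signs $\vecb\in\{-1,1\}^k$. An assignment $\sigma\in\{-1,1\}^n$ satisfies it if $f(b_1\sigma_{v_1},\dots,b_k\sigma_{v_k})=1$. The value $\val_\Psi$ is the largest fraction of constraints satisfied by one assignment. For $\beta<\gamma$, the problem $(\gamma,\beta)$-$\maxf$ is to tell $\val_\Psi\geq\gamma$ from $\val_\Psi\leq\beta$.

\paragraph{Streaming and sketching algorithms:} A streaming algorithm with space $s$ is given $n$, reads the constraints once in the order listed, and keeps $s$ bits from one constraint to the next. It must be correct with probability $2/3$ on every input. Our lower bounds do not charge for its random bits. It is a \emph{sketching} algorithm if its state on a concatenation of two streams can be computed from its states on the two parts. A general streaming algorithm has more freedom. For example, it may let one constraint decide which variables it watches from then on.

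\paragraph{Approximability and approximation resistance:} An $\alpha$-approximation is a number between $\alpha\cdot\val_\Psi$ and $\val_\Psi$. Every instance has value at least $\rho(f)=2^{-k}|f^{-1}(1)|$. We call $\maxf$ \emph{approximable} by a class of algorithms if one of them solves $(1-\eps,\rho(f)+\eps)$-$\maxf$ for some $\eps>0$. We call it \emph{streaming approximation resistant to space $o(\sqrt n)$} if, for all small $\eps>0$, every streaming algorithm for $(1,\rho(f)+\eps)$-$\maxf$ needs $\Omega(\sqrt n)$ space. Implied constants may depend on $f$, $\gamma$, $\beta$ and $\eps$.

\subsection{Motivation and related work}
Following work on \textsf{Max-CUT}~\cite{KKS15} and on binary predicates~\cite{CGV20}, Chou, Golovnev, Sudan, and Velusamy~\cite{CGSV22,CGSV24} classified all CSPs with respect to small sketches. For every $f$ and $\beta<\gamma$, either an $O(\log n)$-space sketch solves $(\gamma,\beta)$-$\maxf$, or sketches for $(\gamma-\eps,\beta+\eps)$-$\maxf$ need $\Omega(\sqrt n)$ space for every $\eps>0$. The second case is witnessed by two distributions $\cD_Y,\cD_N$ on $\{-1,1\}^k$ with equal marginals.

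They obtain a \emph{streaming} lower bound when the witness is a \emph{padded one-wise pair}. This means that after a common component is removed from $\cD_Y$ and $\cD_N$, both remainders have uniform marginals. Whether the dichotomy holds for streaming algorithms in general is an open problem (see, e.g., \cite{Sin25,STV26}). Singer~\cite{Sin25} singles out two test cases.

The first is monarchy. Write $\sign(z)=1$ for $z>0$ and $\sign(z)=0$ otherwise. For $1\leq j\leq k-2$ with $k+j$ even, the \emph{weak monarchy} and \emph{monarchy} predicates are
\[
\wmon_{k,j}(\vecx)=\sign(jx_1+x_2+\dots+x_k)\qquad\text{and}\qquad\mon_k=\wmon_{k,k-2}\,.
\]
Here $x_1$ is the president, the other variables are the citizens, and $\rho=1/2$. Chou, Golovnev, Shahrasbi, Sudan, and Velusamy~\cite{CGS22} showed that $\mon_k$ is approximation resistant to $o(\sqrt n)$-space sketches for $k\geq5$. They also showed that $O(\log n)$-space sketches approximate $\mon_k$ for $k\leq4$, and $\wmon_{k,j}$ for $k\geq7j^3$. Conjecture~7 of~\cite{Sin25} asserts that their lower bound holds for all streaming algorithms. Padded one-wise pairs cannot show this, because no distribution on the satisfying assignments of $\mon_k$ has uniform marginals.

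The second is \textsf{Max-3AND}. Boyland, Hwang, Prasad, Singer, and Velusamy~\cite{BHP22} found the optimal sketching ratio of \textsf{Max-$k$AND}, which is $2/9$ for $k=3$. They conjectured that streaming algorithms cannot beat $2/9$ either (Conjecture~6 of~\cite{Sin25}). They proved a streaming bound of about $0.236$, and showed that padded one-wise pairs cannot reach $2/9$. Singer also reports an unpublished observation of Saxena that streaming algorithms can distinguish the instances used in the sketching bound.

\subsection{Main results}
We prove both conjectures. Our first result removes the sketching restriction from the main theorem of~\cite{CGS22}.

\begin{restatable}{theorem}{thmmon}\label{thm:mon}
If $k\geq5$, then $\mcsp(\mon_k)$ is streaming approximation resistant to space $o(\sqrt n)$.
\end{restatable}

Resistance in fact begins at a far smaller presidential weight.

\begin{restatable}{theorem}{thmwmon}\label{thm:wmon}
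Let $1\leq j\leq k-2$ with $k+j$ even.
\begin{enumerate}
\item If $j\geq(3k)^{1/3}+1$, then $\mcsp(\wmon_{k,j})$ is streaming approximation resistant to space $o(\sqrt n)$.
\item If $j\leq(3k)^{1/3}-1$, then $\mcsp(\wmon_{k,j})$ is approximable by a sketching algorithm in $O(\log n)$ space.
\end{enumerate}
\end{restatable}

The parity of $j$ is fixed by $k$, so for each $k$ at most one value of $j$ escapes both parts. To our knowledge, for $j<k-2$ the first part is new even for sketches. The second part uses the algorithm of~\cite{CGS22} with a sharper estimate of the Chow parameters.

Call $f$ \emph{transitive} if the permutations of the coordinates that preserve $f$ act transitively on $[k]$. Every symmetric predicate is transitive. For these predicates the whole dichotomy carries over.

\begin{restatable}{theorem}{thmsym}\label{thm:sym}
Let $f$ be transitive and $0\leq\beta<\gamma\leq1$. Either an $O(\log n)$-space sketching algorithm solves $(\gamma,\beta)$-$\maxf$, or for all small $\eps>0$ every streaming algorithm for $(\gamma-\eps,\beta+\eps)$-$\maxf$ needs $\Omega(\sqrt n)$ space. If $\gamma=1$, the lower bound holds for $(1,\beta+\eps)$-$\maxf$.
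\end{restatable}

\begin{corollary}\label{cor:and}
Let $\alpha_k=2^{1-k}(1-k^{-2})^{(k-1)/2}$ for odd $k\geq3$, and $\alpha_k=2\alpha_{k+1}$ for even $k\geq2$. For every $\eps>0$, a streaming $(\alpha_k+\eps)$-approximation of \textsf{Max-$k$AND} needs $\Omega(\sqrt n)$ space. In particular, this holds for \textsf{Max-3AND} with $\alpha_3=2/9$.
\end{corollary}

The ratio $\alpha_k-\eps$ is achieved in $O(\log n)$ space~\cite{BHP22}. All of our lower bounds are instances of one theorem. Write $\vecmu(\cD)=\E_{\vecy\sim\cD}[\vecy]$ for the vector of marginals.

\begin{definition}[Two-level pair]
Distributions $\cD_Y,\cD_N$ on $\{-1,1\}^k$ form a \emph{two-level pair} if there are $\mu\in[0,1)$ and finite convex decompositions $\cD_Y=\sum_g\lambda_g\cD_Y^g$ and $\cD_N=\sum_g\lambda_g\cD_N^g$ such that, for every $g$,
\[
\vecmu(\cD_Y^g)=\vecmu(\cD_N^g)\in\{-1,-\mu,\mu,1\}^k\,.
\]
\end{definition}

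Splitting the common component into point masses shows that every padded one-wise pair is a two-level pair with $\mu=0$. Let $\tilde f\colon[-1,1]^k\to[0,1]$ be the multilinear extension of $f$.

\begin{restatable}{theorem}{thmgen}\label{thm:gen}
Let $\beta<\gamma$, and let $(\cD_Y,\cD_N)$ be a two-level pair with $\E_{\vecy\sim\cD_Y}[f(\vecy)]\geq\gamma$ and $\E_{\vecy\sim\cD_N}[\tilde f(\zeta\vecy)]\leq\beta$ for all $\zeta\in[-1,1]$. Then for all small $\eps>0$, every streaming algorithm for $(\gamma-\eps,\beta+\eps)$-$\maxf$ needs $\Omega(\sqrt n)$ space. If $\gamma=1$, the same holds for $(1,\beta+\eps)$-$\maxf$.
\end{restatable}

We do not prove the streaming dichotomy for every predicate. Our construction does not handle marginals with two different absolute values below~$1$.

\paragraph{Techniques.} When the marginals are not uniform, an algorithm can pick a constraint and try to learn the planted values of its variables from their later occurrences. To prevent this, we let a variable occur in runs of alternating sign whose lengths decay with ratio $(1-\mu)/(1+\mu)$. The first run carries the planted sign, so the total bias is $\mu$. The number of runs varies, so a suffix does not reveal how many runs came before it.

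This creates a second problem. At any moment the true and the false literals come from different sets of variables, and an assignment could exploit the difference. We therefore give each variable its own schedule of switching times. Ramsey's theorem and the minimax theorem let us choose the schedules so that no assignment can separate the two sets at most moments.

Several ingredients have precedents. Comparison with a null stream follows~\cite{KKS15,CGSV22}, and the use of hypercontractivity goes back to~\cite{GKK07}. Using Ramsey's theorem to force order-invariance goes back to~\cite{MSM85}. Our schedule lemma is a relative of the random sets with indistinguishable subsets in~\cite{GST23}, and of the multi-scale construction for acyclic subgraphs in~\cite{GMR08}.

\paragraph{Comparison to the sublinear space regime.} Recent work shows that the basic linear program governs single-pass algorithms with $o(n)$ space. Its integrality gaps give linear lower bounds~\cite{STV26,FMW26}, and its ratio is achievable up to $\eps$ in $n^{1-\Omega_\eps(1)}$ space~\cite{ABF26}. These lower bounds do not imply ours. Indeed, this linear program approximates $\mon_k$ non-trivially (see~\cite{ABM10} and the discussion in~\cite{STV25}), so the bound in Theorem~\ref{thm:mon} cannot be made linear.

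\paragraph{Organization of the paper.} Section~\ref{sec:prelim} collects the results we use. Sections~\ref{sec:sym} and~\ref{sec:mon} derive the statements on symmetric predicates and on monarchies from Theorem~\ref{thm:gen}, which is proved in Section~\ref{sec:gen}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$. The function $\tilde f$ is $\frac12$-Lipschitz in each coordinate, and $\tilde f(\zeta\vecy)$ is the expectation of $f$ when each sign of $\vecy$ is independently kept with probability $(1+\zeta)/2$ and flipped otherwise.

\subsection{Sketching algorithms from earlier work}
As in~\cite{CGSV22}, define the sets of distributions
\[
S^Y_\gamma=\Big\{\cD:\E_{\vecy\sim\cD}[f(\vecy)]\geq\gamma\Big\}\,,\qquad
S^N_\beta=\Big\{\cD:\E_{\vecy\sim\cD}[\tilde f(\zeta\vecy)]\leq\beta\text{ for all }\zeta\in[-1,1]\Big\}\,.
\]

\begin{theorem}[\cite{CGSV22}]\label{thm:cgsv}
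If no $\cD_Y\in S^Y_\gamma$ and $\cD_N\in S^N_\beta$ have equal marginals, then an $O(\log n)$-space sketching algorithm solves $(\gamma,\beta)$-$\maxf$.
\end{theorem}

The Fourier coefficients of $f$ are $\widehat f(U)=\E[f(\vecx)\prod_{i\in U}x_i]$ for uniform $\vecx$. Those of degree at most one are its Chow parameters.

\begin{theorem}[{\cite[Section~5]{CGS22}}]\label{thm:chow}
If $f(\vecx)=\sign\big(\sum_i\widehat f(\{i\})x_i\big)$ for all $\vecx$, then $\maxf$ is approximable by a sketching algorithm in $O(\log n)$ space.
\end{theorem}

\subsection{Fourier analysis and relative entropy}
We use the chain rule, the data processing inequality and Pinsker's inequality for the relative entropy $\KL$, and the fact that $\KL$ is at most the $\chi^2$-divergence. We also need the following standard form of the level-$d$ inequality.

\begin{lemma}\label{lem:level}
Let $\mu\in[0,1)$, and let $(x_v)_{v\in I}$ be finitely many independent signs, each with mean $\mu$ or $-\mu$. For $A\subseteq I$ put $\chi_A=\prod_{v\in A}(x_v-\E x_v)/\sqrt{1-\mu^2}$. If $M$ is a random variable on the same probability space with at most $2^s$ values, where $s\geq1$, then
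\[
\E_M\sum_{|A|=d}\E[\chi_A\mid M]^2=O_{\mu,d}(s^d)\,.
\]
\end{lemma}
\begin{proof}
Fix a value $a$ of probability $p>0$. Let $\psi(\vecx)=\Pr[M=a\mid\vecx]\in[0,1]$, and let $\psi_d$ be its degree-$d$ part in the orthonormal basis $(\chi_A)$. Put $q=2+\log_2(1/p)$ and $\lambda=(1-\mu)/2$. Hypercontractivity~\cite[Theorem~10.21]{OD14} gives $\|\psi_d\|_q\leq(q/\lambda)^{d/2}\|\psi_d\|_2$. By H\"older's inequality,
\[
\|\psi_d\|_2^2=\E[\psi\psi_d]\leq p^{1-1/q}\|\psi_d\|_q\leq2p\,(q/\lambda)^{d/2}\|\psi_d\|_2\,.
\]
Hence $\sum_{|A|=d}\E[\chi_A\mid M=a]^2=\|\psi_d\|_2^2/p^2\leq4(q/\lambda)^d$. For every $u\geq0$, the values $a$ with $\log_2(1/p)>s+u$ have total probability at most $2^{-u}$. So the average of $q^d$ is $O_d(s^d)$.
\end{proof}

\section{Streaming approximability of symmetric functions}\label{sec:sym}
For a transitive predicate, any witness can be averaged into a two-level pair.

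\thmsym*
\begin{proof}
By Theorem~\ref{thm:cgsv} we may assume that some $\cD_Y\in S^Y_\gamma$ and $\cD_N\in S^N_\beta$ have equal marginals. Both sets are convex and invariant under the permutations that preserve $f$. Average $\cD_Y$ and $\cD_N$ over these permutations. By transitivity, all $2k$ marginals of the averaged distributions equal one number. They therefore form a two-level pair with a single component, and Theorem~\ref{thm:gen} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:and}]
We use the extremal pairs of~\cite{BHP22}. Let $h=\lfloor k/2\rfloor$, so that the ratio in the statement is $\alpha_{2h+1}=(h(h+1))^h/(2h+1)^{2h}$ or twice that. Let $\cD_N$ be the symmetric distribution specified below, and let $\mu$ be its common marginal. Let $\cD_Y$ put mass $\gamma=(1+\mu)/2$ on $(1,\dots,1)$ and the rest on $(-1,\dots,-1)$. This is a two-level pair. Write $p=(1+\zeta)/2$.

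If $k=2h+1$, let $\cD_N$ have exactly $h+1$ ones. Then $\gamma=(h+1)/(2h+1)$ and $\E\tilde f(\zeta\vecy)=p^{h+1}(1-p)^h$.

If $k=2h$, put $Z=h^2+(h+1)^2$. Let $\cD_N$ have $h$ ones with probability $(h+1)^2/Z$, and $h+1$ ones otherwise. Then $\gamma=(h+1)(2h+1)/(2Z)$ and
\[
\E\tilde f(\zeta\vecy)=p^h(1-p)^{h-1}\big((h+1)^2(1-p)+h^2p\big)/Z\,.
\]

Both functions of $p$ are log-concave and stationary at $p=(h+1)/(2h+1)$. Substituting this value shows that their maximum is $\beta=\alpha_k\gamma$. An $(\alpha_k+\eps)$-approximation solves the $(\gamma-\eps',\beta+\eps')$ problem for small $\eps'>0$, so Theorem~\ref{thm:gen} finishes the proof.
\end{proof}

\section{Approximation resistance of (weak) monarchy functions}\label{sec:mon}
Fix $1\leq j\leq k-2$ with $k+j$ even. Let $f=\wmon_{k,j}$ and $F=2f-1$, and set
\[
\ell=k-1\,,\qquad X=\sum_{i=2}^kx_i\,,\qquad X'=\sum_{i=3}^kx_i\,,\qquad A=\frac{k-2+j}{2}\,,\qquad B=\frac{k-2-j}{2}\,.
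\]
In this section, probabilities and expectations without a subscript refer to uniform $\vecx$. Since $F$ is monotone, $\widehat F(\{i\})$ is the probability that $x_i$ is pivotal. Thus $\widehat F(\{1\})=\Pr[|X|<j]$, and $\widehat F(\{i\})=\Pr[X'=j]$ for $i\geq2$. Define
\[
w=\frac{\Pr[|X|<j]}{\Pr[X'=j]}\qquad\text{and}\qquad\Delta=w-j\,.
\]
So $\Delta$ measures how far the Chow parameters overstate the president's weight. The next three lemmas show that the threshold lies near $\Delta=1$.

\begin{lemma}\label{lem:delta}
We have $\Delta\geq\frac{j^3-j}{3(k-2)}$. If $3k\geq(j+1)^3$, then $\Delta<1$.
\end{lemma}

\begin{lemma}\label{lem:pair}
Suppose that
\begin{equation}\label{eq:cond}
\Delta^2\geq1+\frac{w^2}{\ell}\qquad\text{and}\qquad\Delta\geq1+\frac{2}{j+1}+\frac{2}{\sqrt\ell}\,.
\end{equation}
Then there is a two-level pair with $\cD_Y\in S^Y_1$ and $\cD_N\in S^N_{1/2}$.
\end{lemma}

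\begin{lemma}\label{lem:numeric}
If $3k\leq(j-1)^3$, or if $(k,j)=(5,3)$, then \eqref{eq:cond} holds.
\end{lemma}

We derive the two theorems first and then prove the lemmas.

\thmmon*
\begin{proof}
Take $j=k-2$. Either $(k,j)=(5,3)$, or $k\geq6$ and $3k\leq(k-3)^3$. Apply Lemma~\ref{lem:numeric}, Lemma~\ref{lem:pair} and Theorem~\ref{thm:gen}.
\end{proof}

\thmwmon*
\begin{proof}
The first part follows from the same three statements. In the second part, Lemma~\ref{lem:delta} gives $0\leq w-j<1$. As $jx_1+X$ is always odd, it has the same sign as $wx_1+X$. So Theorem~\ref{thm:chow} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}}
Put $\mu=1/\Delta\in(0,1)$, so that $w\mu=1+j\mu$. Split $\{3,\dots,k\}$ into a set $I_+$ of size $A$ and a set $I_-$ of size $B$. Both distributions will have the marginals
\[
\xi_1=-\mu\,,\qquad\xi_2=1\,,\qquad\xi_i=\mu\ \ (i\in I_+)\,,\qquad\xi_i=-\mu\ \ (i\in I_-)\,,
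\]
and so will form a two-level pair.

\paragraph{The distribution $\cD_Y$.} Draw a sign $e$ with mean $\mu$. Set $x_1=-e$, $x_2=1$, $x_i=e$ on $I_+$, and $x_i=-e$ on $I_-$. The marginals are $\vecxi$. Also $jx_1+X=-je+1+(A-B)e=1$, so $\cD_Y\in S^Y_1$.

\paragraph{A symmetric distribution in $S^N_{1/2}$.} This step generalizes the one carried out for $j=k-2$ in~\cite[Section~4]{CGS22}. Let $g(\vecx)=\mu(-x_1+wX/\ell)$. By the first inequality in \eqref{eq:cond}, $\E|g|\leq\|g\|_2=\mu\sqrt{1+w^2/\ell}\leq1$. Let $\mathcal C$ be the uniform distribution on $\{\vecx:|X|\leq1\}$, and define
\[
\cD(\vecx)=2^{-k}\big(g(\vecx)+|g(\vecx)|\big)+(1-\E|g|)\,\mathcal C(\vecx)\,.
\]
This is a probability distribution. Since $|g|$ and $\mathcal C$ are even functions, $\E_{\cD}[H]=\E[gH]$ for every odd function $H$. In particular, $\E_\cD[x_1]=-\mu$ and $\E_\cD[X]=w\mu$. The multilinear extension $\tilde F$ is odd, so for every $\zeta$,
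\[
\E_{\cD}[\tilde F(\zeta\vecx)]=\E[g(\vecx)\tilde F(\zeta\vecx)]=\zeta\mu\big(-\widehat F(\{1\})+w\widehat F(\{2\})\big)=0\,.
\]
Hence $\cD\in S^N_{1/2}$. The value $\tilde F(\zeta\vecx)$ depends only on $x_1$ and $X$. So every distribution that gives $(x_1,X)$ the same law as $\cD$ does is also in $S^N_{1/2}$.

\paragraph{The distribution $\cD_N$.} Draw $(x_1,X)$ from $\cD$. We never get $X=-\ell$, because there $g\leq0$ (as $w\geq1$) and $\mathcal C=0$. So we can set $x_2=1$. It remains to place $A+(X-j-1)/2$ ones in $I_+\cup I_-$. Consider two rules.
\begin{enumerate}[(a)]
\item Place them uniformly at random.
\item Place as many as possible in $I_+$ and the rest in $I_-$, uniformly within each set.
\end{enumerate}
Under either rule, the marginals on $I_+\cup I_-$ sum to $w\mu-1=j\mu$. If $B=0$, then $A=j$ and rule~(a) gives the marginals $\vecxi$. Assume $B\geq1$. It suffices to mix the rules so that the marginals on $I_-$ equal $-\mu$, since those on $I_+$ then equal $(j+B)\mu/A=\mu$.

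Rule (a) gives positive marginals on $I_-$. Rule (b) gives $-1+\E_\cD[Z]/B$, where $Z=(X-j-1)_+$. So the required mixture exists if
\begin{equation}\label{eq:tail}
\E_\cD[Z]\leq B(1-\mu)\,.
\end{equation}
Since $Z$ vanishes on the support of $\mathcal C$ and whenever $X\leq0$,
\[
\E_\cD[Z]=2\E[g_+Z]\leq2\mu\Big(\E[Z]+\frac w\ell\E[XZ]\Big)\,.
\]
For the first term, $X\leq\ell$ and $\ell-j-1=2B$ give $Z\leq(2B/\ell)X_+$. As $\E[X_+]\leq\sqrt\ell/2$, we get $\E[Z]\leq B/\sqrt\ell$. For the second term, symmetry among the citizens gives
\[
\frac1\ell\E[XZ]=\E[x_2Z]=\frac12\E\big[(X'-j)_+-(X'-j-2)_+\big]=\Pr[X'\geq j+2]\,.
\]
For $0\leq i\leq B$ we have $\Pr[X'=j+2i+2]/\Pr[X'=j+2i]=(B-i)/(A+i+1)\leq B/(A+1)$. Summing the geometric series gives $\Pr[X'\geq j+2]\leq\Pr[X'=j]\cdot B/(j+1)$. Moreover $w\Pr[X'=j]\leq1$. By the second inequality in \eqref{eq:cond},
\[
\E_\cD[Z]\leq\mu B\Big(\frac2{\sqrt\ell}+\frac2{j+1}\Big)\leq\mu B(\Delta-1)=B(1-\mu)\,.
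\]
This proves \eqref{eq:tail} and the lemma.\qed

\subsection{Proofs of Lemma~\ref{lem:delta} and Lemma~\ref{lem:numeric}}
\begin{proof}[Proof of Lemma~\ref{lem:delta}]
Conditioning on $X'$ gives $\Pr[|X|<j]=\Pr[X'=j]+\sum_{t=1}^{j-1}\Pr[X'=j-2t]$. Therefore
\begin{equation}\label{eq:delta}
\Delta=\sum_{t=1}^{j-1}(q_t-1)\,,\qquad\text{where}\quad q_t=\frac{\binom{k-2}{A-t}}{\binom{k-2}{A}}=\prod_{i=1}^t\Big(1+\frac{j-t}{B+i}\Big)\,.
\end{equation}
If $t\leq j/2$, every denominator $B+i$ is at most $(k-2)/2$, so $q_t-1\geq2t(j-t)/(k-2)$. Since $q_t=q_{j-t}$, this holds for all $t$. The lower bound follows from $\sum_tt(j-t)=(j^3-j)/6$.

Now let $3k\geq(j+1)^3$. Then $3(k-j-j^2/2)>j^3$. Every denominator is at least $(k-j)/2$, so $q_t\leq\exp(2t(j-t)/(k-j))$, and the exponent is at most $j^2/(2(k-j))<1$. Using $e^z-1\leq z/(1-z)$ for $0\leq z<1$, we obtain
\[
\Delta\leq\sum_{t=1}^{j-1}\frac{2t(j-t)}{k-j-j^2/2}=\frac{j^3-j}{3(k-j-j^2/2)}<1\,.\qedhere
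\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numeric}]
For $(k,j)=(5,3)$, equation \eqref{eq:delta} gives $\Delta=4$ and $w=7$. As $\ell=4$, both inequalities hold.

Suppose $3k\leq u^3$, where $u=j-1$. Since $k\geq u+3$, we have $u\geq3$. Put $K=u^3/(3\ell)\geq1$. By Lemma~\ref{lem:delta},
\[
\Delta\geq\frac{j^3-j}{3\ell}=K\Big(1+\frac3u+\frac2{u^2}\Big)\,.
\]
The second inequality in \eqref{eq:cond} now follows from
\[
\frac2{\sqrt\ell}=\frac{2\sqrt{3Ku}}{u^2}\leq K\,\frac{u+3}{u^2}\qquad\text{and}\qquad\frac2{j+1}=\frac2{u+2}\leq\frac2u-\frac1{u^2}\,.
\]

The first inequality says that $\Delta^{-2}+(1+j/\Delta)^2/\ell\leq1$. By the lower bound on $\Delta$, it suffices to show
\[
h(\ell):=\Big(\frac{3\ell}{j^3-j}\Big)^2+\frac1\ell\Big(1+\frac{3\ell}{j^2-1}\Big)^2\leq1\,.
\]
For fixed $j$ the function $h$ is convex on $(0,\infty)$, so we only check the two ends of the range of $\ell$. At the lower end, $j\geq4$ gives
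\[
h(j+1)=\frac9{j^2(j-1)^2}+\frac1{j+1}\Big(1+\frac3{j-1}\Big)^2\leq\frac1{16}+\frac45<1\,.
\]
For the upper end there are three cases.
\begin{itemize}
\item If $j=4$, then $k$ is even and at most $9$. So $\ell\leq7$, and $h(7)=0.35^2+2.4^2/7<1$.
\item If $j=5$, then $\ell\leq20$, and $h(20)=0.5^2+3.5^2/20<1$.
\item If $j\geq6$, evaluate at $\ell=(j-1)^3/3$. The first term of $h$ is $a^2$ with $a=\frac{(j-1)^2}{j(j+1)}\geq\frac12$. Since $1+ja\leq j-1$, the second term is at most $\frac3{j-1}$. Finally $1-a^2\geq\frac32\cdot\frac{3j-1}{j(j+1)}\geq\frac3{j-1}$, where the last step is equivalent to $j^2-6j+1\geq0$.\qedhere
\end{itemize}
\end{proof}

\section{Streaming lower bounds from two-level pairs}\label{sec:gen}
We now prove Theorem~\ref{thm:gen}. Fix a two-level pair with parameter $\mu$ and weights $\lambda_g>0$. Let $\vecxi^g$ be the common marginals of $\cD_Y^g$ and $\cD_N^g$, and let $\cD_0^g$ be the product distribution with these marginals. Its support contains the supports of $\cD_Y^g$ and $\cD_N^g$.

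\subsection{The hard distributions}
Each variable will pass through stages $0,1,\dots,R$. It has an index $J\in\{0,\dots,R\}$, and its planted value is $(-1)^J$. Its occurrences from stage $r$ onwards should reveal only $\max\{J,r\}$. The first lemma shows that literals of each required bias can be drawn under this restriction, from almost the same population whether they are true or false.

\begin{lemma}[Stages]\label{lem:stage}
For every $\eta>0$ there are $R\geq1$, distributions $\pi,\pi^*$ on $\{0,\dots,R\}$ with $\pi$ of full support, and for each $\xi\in\{\pm\mu,\pm1\}$ a distribution $\Lambda_\xi$ on triples $(r,u,b)$ with $0\leq r\leq u\leq R$ and $b=\pm1$, such that the following holds. Draw $(r,u,b)\sim\Lambda_\xi$, draw $J\sim\pi$ conditioned on $\max\{J,r\}=u$, and put $y=b(-1)^J$. Then
\begin{enumerate}[(i)]
\item $\E[y\mid r,u,b]=\xi$, and so $y$ is independent of $(r,u,b)$;
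\item conditioned on any possible value of $y$, the law of $J$ is within total variation distance $\eta$ of $\pi^*$.
\end{enumerate}
\end{lemma}

A \emph{schedule} is an $R$-element subset $S$ of a set $[T]$ of times. Its stage at time $t$ is $|S\cap[t]|$. Let $\cS$ be the set of schedules. A \emph{context} is a tuple $\omega=(t,\nu_0,\dots,\nu_R)$, where $t\in[T]$ and $\nu_r$ is a distribution on the schedules that are in stage $r$ at time $t$. We write $\nu_r(z)=\E_{S\sim\nu_r}[z(S)]$. The $\nu_r$ have disjoint supports, but the second lemma says that no fixed function separates them in a typical context.

\begin{lemma}[Schedules]\label{lem:schedule}
For every $R\geq1$ and $\eta>0$ there are $T$ and a finitely supported distribution on contexts such that, for every $z\colon\cS\to[-1,1]$ and every $r$,
\[
\E_\omega|\nu_r(z)-\nu_0(z)|\leq\eta\,.
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:gadgets}. Fix $0<\eps\leq1$ and apply them with $\eta=\eps/(3k)$. None of the resulting objects depends on $n$.

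\paragraph{Types and views.} A \emph{type} is a pair $\tau=(S,J)$. Let $\Pi$ be the distribution on types in which $S$ is uniform in $\cS$ and $J\sim\pi$ is independent of it. The planted value of a type and its \emph{view} at time $t$ are
\[
x^*(\tau)=(-1)^J\qquad\text{and}\qquad\phi_t(\tau)=\big(S,\ \max\{J,|S\cap[t]|\}\big)\,.
\]
If $t\leq t'$, then $\phi_{t'}(\tau)$ is a function of $\phi_t(\tau)$.

\paragraph{Templates.} Draw a context $\omega=(t,\nu_0,\dots,\nu_R)$, and independently draw $g$ with probability $\lambda_g$. Then, independently for each $i\in[k]$, draw $(r_i,u_i,b_i)\sim\Lambda_{\xi^g_i}$ and $S_i\sim\nu_{r_i}$, and put $V_i=(S_i,u_i)$. We call $\kappa=(t,g,\vecb,V_1,\dots,V_k)$ a \emph{template} with time $t$. By Lemma~\ref{lem:stage}(i),
\begin{equation}\label{eq:mean}
\E_{\tau\sim\Pi}\big[b_ix^*(\tau)\mid\phi_t(\tau)=V_i\big]=\xi^g_i\,.
\end{equation}
For $\star\in\{Y,N,0\}$ and types $\tau_1,\dots,\tau_k$, put $y_i=b_ix^*(\tau_i)$ and define
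\[
W^\star_\kappa(\tau_1,\dots,\tau_k)=\frac{\cD^g_\star(\vecy)}{\cD^g_0(\vecy)}\prod_{i=1}^k\frac{\mathbf 1[\phi_t(\tau_i)=V_i]}{\Pi(\phi_t=V_i)}\,.
\]
This is read as $0$ if an indicator vanishes. Otherwise $\cD_0^g(\vecy)>0$ by \eqref{eq:mean}. Note that $W^0_\kappa$ depends only on the views at time $t$. Again by \eqref{eq:mean}, $W^\star_\kappa$ is the density with respect to $\Pi^k$ of the types in the following experiment.
\begin{quote}
$(\ast)$\quad Draw $\vecy\sim\cD^g_\star$. Then draw each $\tau_i\sim\Pi$ independently, conditioned on $\phi_t(\tau_i)=V_i$ and $b_ix^*(\tau_i)=y_i$.
\end{quote}
There are finitely many templates, so we can fix $c>0$ with $cW^\star_\kappa\leq1/2$ always.

\paragraph{Streams.} Put $\delta=c\eps/10$ and $m=\lceil\delta^{-2}\rceil n$. A stream from the distribution $\cP_\star$ is generated as follows.
\begin{enumerate}
\item Give the $n$ variables independent types $\tau(v)\sim\Pi$, and write $x^*_v=x^*(\tau(v))$.
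\item Draw $m$ independent templates and sort them by time.
\item Run one \emph{round} for each template $\kappa$, in this order. In the round, draw a uniform tuple $\vecv$ of $k$ distinct variables. With probability $cW^\star_\kappa(\tau(v_1),\dots,\tau(v_k))$, append the constraint $(\vecv,\vecb)$ to the stream. Otherwise append nothing.
\end{enumerate}

\begin{lemma}[Values]\label{lem:value}
With probability $1-o(1)$, an instance from $\cP_Y$ has value at least $\gamma-\eps$, and has value $1$ if $\gamma=1$. With probability $1-o(1)$, an instance from $\cP_N$ has value at most $\beta+\eps$.
\end{lemma}

\begin{lemma}[Indistinguishability]\label{lem:indist}
Let $\star\in\{Y,N\}$. The final states of a deterministic streaming algorithm with space $1\leq s\leq n$ on $\cP_\star$ and on $\cP_0$ are within total variation distance $O(s/\sqrt n)$.
\end{lemma}

These two lemmas give the theorem.

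\thmgen*
\begin{proof}
By Lemma~\ref{lem:value}, an algorithm for the gap problem distinguishes $\cP_Y$ from $\cP_N$ with advantage $1/3-o(1)$. Some fixing of its random bits keeps this advantage. If it uses space $s\leq n$, then Lemma~\ref{lem:indist} and the triangle inequality bound the advantage by $O(s/\sqrt n)$. Hence $s=\Omega(\sqrt n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:value}}
With probability $1-o(1)$, each type $\tau$ is held by $(1\pm n^{-1/3})\Pi(\tau)n$ variables. Fix such types. The value of an instance does not depend on its order, so we may skip the sorting. The rounds are then independent and identically distributed.

Fix an assignment $\sigma$. Let $z(\tau)\in[-1,1]$ be the average of $\sigma_vx^*_v$ over the variables $v$ of type $\tau$. Replacing the distinct variables of a round by independent ones changes probabilities by $O(1/n)$. So a round appends a constraint with probability $c+o(1)$. It appends a constraint satisfied by $\sigma$ with probability $c\,\Gamma_\star(z)+o(1)$, uniformly in $\sigma$, where
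\[
\Gamma_\star(z)=\E\tilde f\big(y_1z(\tau_1),\dots,y_kz(\tau_k)\big)
\]
and the expectation is over a random template followed by experiment $(\ast)$.

By Hoeffding's inequality, each of the $2^n+1$ corresponding counts is within $\delta m$ of its mean, except with probability $2e^{-2\delta^2m}\leq2e^{-2n}$. By a union bound, with probability $1-o(1)$ every $\sigma$ satisfies a fraction of the constraints that is within $\eps/2$ of $\Gamma_\star(z)$.

\paragraph{The case $\star=Y$.} The assignment $x^*$ has $z\equiv1$ and $\Gamma_Y(z)=\E_{\cD_Y}[f]\geq\gamma$. If $\gamma=1$, then $x^*$ satisfies every constraint, since the literals of an appended constraint take values in the support of $\cD_Y$.

\paragraph{The case $\star=N$.} We show that $\Gamma_N(z)\leq\beta+\eps/2$ for every $z$. Conditioned on $(\omega,g,\vecy)$, the types $\tau_i=(S_i,J_i)$ are independent. By multilinearity,
\[
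\Gamma_N(z)=\E_{\omega,g,\vecy}\tilde f(y_1\zeta_1,\dots,y_k\zeta_k)\,,\qquad\text{where}\quad\zeta_i=\E[z(\tau_i)\mid\omega,g,\vecy]\,.
\]
Fix $g$ and $\vecy$. By Lemma~\ref{lem:stage}(i), the pair $(r_i,J_i)$ is distributed as $(r,J)$ in that lemma conditioned on $y=y_i$. This pair is independent of $\omega$. Given $\omega$ and the pair, $S_i$ has law $\nu_{r_i}$. Thus
\[
\zeta_i=\E_{r_i,J_i}\nu_{r_i}\big(z(\cdot,J_i)\big)\,.
\]
Compare it with $\zeta(\omega)=\E_{J\sim\pi^*}\nu_0(z(\cdot,J))$, which does not depend on $i$, $g$ or $\vecy$. Replacing $\nu_{r_i}$ by $\nu_0$ costs at most $\eta$ in $L^1$ over $\omega$, by Lemma~\ref{lem:schedule}. Replacing the law of $J_i$ by $\pi^*$ then costs at most $2\eta$, by Lemma~\ref{lem:stage}(ii). So $\E_\omega|\zeta_i-\zeta(\omega)|\leq3\eta$. Finally, $\vecy$ has law $\cD_N$ and is independent of $\omega$. Therefore
\[
\Gamma_N(z)\leq\E_\omega\E_{\vecy\sim\cD_N}\tilde f\big(\zeta(\omega)\vecy\big)+\frac{3k\eta}2\leq\beta+\frac\eps2\,,
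\]
which completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:indist}}
The sorted templates have the same law under $\cP_\star$ and $\cP_0$. Fix them, with times $t_1\leq\dots\leq t_m$, and put $t_{m+1}=t_m$. Let $M_\ell$ be the state of the algorithm after $\ell$ rounds. Let $\Phi_\ell=(\phi_{t_\ell}(\tau(v)))_{v\in[n]}$ be the list of all views at round $\ell$. Let $O_\ell$ be the outcome of round $\ell$, consisting of the tuple $\vecv$ and a bit that says whether a constraint was appended.

Let $d_\ell$ be the relative entropy of the law of $(M_{\ell-1},\Phi_\ell)$ under $\cP_\star$ with respect to its law under $\cP_0$. Then $d_1=0$. Views only get coarser with time, so $(M_\ell,\Phi_{\ell+1})$ is a function of $(M_{\ell-1},\Phi_\ell,O_\ell)$. Abbreviate $M=M_{\ell-1}$ and $\Phi=\Phi_\ell$. Data processing and the chain rule give
\begin{equation}\label{eq:chain}
d_{\ell+1}\leq d_\ell+\E_{(M,\Phi)\sim\cP_\star}\KL\big(\cP_\star(O_\ell\mid M,\Phi)\,\big\|\,\cP_0(O_\ell\mid M,\Phi)\big)\,.
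\end{equation}
We show that the last term is $O(s^2/n^2)$. All expectations below are under $\cP_\star$.

Let $\kappa=(t,g,\vecb,V_1,\dots,V_k)$ be the template of the round. Under both distributions $\vecv$ is uniform and independent of the types and of $M$. Fix $\vecv$. Under $\cP_0$, a constraint is appended with probability $q=cW^0_\kappa\leq1/2$, which is determined by $\Phi$ and $\vecv$. If $q=0$, neither distribution appends a constraint. If $q>0$, then under $\cP_\star$ the conditional probability is $q(1+e)$, where
\[
e=\E\big[h(b_1x^*_{v_1},\dots,b_kx^*_{v_k})\mid M,\Phi\big]\qquad\text{and}\qquad h=\cD^g_\star/\cD^g_0-1\,.
\]
The relative entropy between the two bits is at most their $\chi^2$-divergence, which is $qe^2/(1-q)\leq e^2$.

Let $H=\{i:|\xi^g_i|<1\}$. The functions $\prod_{i\in U}(y_i-\xi^g_i)/\sqrt{1-\mu^2}$ with $U\subseteq H$ form an orthonormal basis of $L^2(\cD^g_0)$. The coefficient of $h$ at $U$ is the difference between the means of this function under $\cD^g_\star$ and $\cD^g_0$. Since the marginals agree, it vanishes for $|U|\leq1$.

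Conditioned on $\Phi$ alone, the signs $x^*_v$ are independent. Let $I$ be the set of variables whose conditional mean is $\mu$ or $-\mu$, and define $\chi_A$ for $A\subseteq I$ as in Lemma~\ref{lem:level}. Put $a(A)=\E[\chi_A\mid M,\Phi]$ for $A\subseteq I$, and $a(A)=0$ otherwise. Suppose $q>0$. Then \eqref{eq:mean} shows that $v_i\in I$ for every $i\in H$, and that the basis function indexed by $U$ equals $\pm\chi_{\{v_i:i\in U\}}$ with a sign fixed by $\vecb$. By Cauchy--Schwarz,
\[
e^2\leq\|h\|_{L^2(\cD_0^g)}^2\sum_{U\subseteq H,\ |U|\geq2}a\big(\{v_i:i\in U\}\big)^2\,.
\]
For uniform $\vecv$, the set $\{v_i:i\in U\}$ is a uniform subset of $[n]$ of size $|U|$. Apply Lemma~\ref{lem:level} conditionally on each value of $\Phi$. The last term of \eqref{eq:chain} is then at most
\[
O(1)\sum_{d=2}^k\binom nd^{-1}\E\sum_{|A|=d}a(A)^2=O\Big(\sum_{d=2}^k\frac{s^d}{n^d}\Big)=O\Big(\frac{s^2}{n^2}\Big)\,.
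\]
The constant is uniform over templates. Summing over the $m=O(n)$ rounds gives $d_{m+1}=O(s^2/n)$. Pinsker's inequality and averaging over the templates complete the proof.\qed

\subsection{Proofs of Lemma~\ref{lem:stage} and Lemma~\ref{lem:schedule}}\label{sec:gadgets}
\begin{proof}[Proof of Lemma~\ref{lem:stage}]
Negating $b$ negates $\xi$, so it suffices to treat $\xi\in\{1,\mu\}$. For $\xi=1$, whatever $\pi$ and $\pi^*$ are, take $r=0$, $u\sim\pi^*$ and $b=(-1)^u$. Then $J=u$ and $y=1$, so (i) and (ii) hold. It remains to choose $R,\pi,\pi^*$ and $\Lambda_\mu$.

If $\mu=0$, let $R=1$ and let $\pi=\pi^*$ be uniform on $\{0,1\}$. Take $r=u=1$ and a uniform sign $b$. Then $y$ is uniform, and is independent both of $b$ and of $J$.

If $\mu>0$, put $\theta=(1-\mu)/(1+\mu)\in(0,1)$, and let $\pi^*$ be uniform on $[R]$. Let $J'$ be an integer with $\Pr[J'=R-i]=(1-\theta)\theta^i$ for $i\geq0$. Let $J=J'$ if $J'\geq0$, and otherwise let $J\in\{0,1\}$ have the parity of $J'$. Define $\pi$ to be the law of $J$. For $\Lambda_\mu$, take $r$ uniform in $[R]$, $u=r$ and $b=(-1)^r$.

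Since $r\geq1$, the condition $\max\{J,r\}=r$ is equivalent to $J'\leq r$. Under this condition $G=r-J'$ satisfies $\Pr[G=i]=(1-\theta)\theta^i$, whatever $r$ is. Also $y=(-1)^G$. So $\E[y\mid r]=(1-\theta)/(1+\theta)=\mu$, which is (i).

For (ii), condition on $G$. Then $r$ is still uniform in $[R]$, and $J=r-G$ whenever $r>G$. So the law of $J$ is within $G/R$ of $\pi^*$. Conditioned on $y$, the distance is therefore at most $\E[G\mid y]/R=O_\mu(1/R)$. This is at most $\eta$ for large $R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Let $L=\lceil6R^4/\eta^2\rceil$. By Ramsey's theorem there is $T$ such that every coloring of the $(R+1)$-subsets of $[T]$ with $(2L+1)^R$ colors has a monochromatic set of size $2RL$.

A \emph{frame} is a sequence of blocks $B_1<B_2<\dots<B_{2R}$ in $[T]$, each of size $L$. It defines a context: $t=\max B_R$, and $\nu_r$ picks an independent uniform element from each of $B_{R-r+1},\dots,B_{2R-r}$. Exactly $r$ of these elements are at most $t$.

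Consider the finite zero-sum game in which one player picks a frame, the other picks $z\colon\cS\to\{-1,1\}$, and the first pays
\[
\sum_{r=1}^R|\nu_r(z)-\nu_{r-1}(z)|\,.
\]
We show that against every random $z$ some frame has expected payment at most $\eta$. The minimax theorem then gives a distribution on frames with expected payment at most $\eta$ against every $z$. By convexity this extends to $[-1,1]$-valued $z$, and the lemma follows from the triangle inequality.

So fix a random $z$. Color the set $U=\{u_1<\dots<u_{R+1}\}$ by the $R$ numbers
\[
\E_z\big[z(U\setminus\{u_i\})\,z(U\setminus\{u_{i+1}\})\big]\,,\qquad i\in[R]\,,
\]
each rounded down to a multiple of $1/L$. Cut a monochromatic set of size $2RL$ into a frame.

Let $B,B'$ be consecutive blocks, and let $S_0$ consist of $R-1$ elements from the other blocks. Write $Z_a=z(S_0\cup\{a\})$ for $a\in B\cup B'$. Any two distinct $a,a'\in B\cup B'$ occupy the same two adjacent positions in $S_0\cup\{a,a'\}$. Hence there is $\varrho\in[-1,1]$ with $|\E[Z_aZ_{a'}]-\varrho|\leq1/L$ for all $a\neq a'$. Put $\iota_a=1$ on $B$ and $\iota_a=-1$ on $B'$. These signs sum to zero, so
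\[
\E_z\Big[\Big(\frac1L\sum_a\iota_aZ_a\Big)^2\Big]=\frac1{L^2}\sum_{a,a'}\iota_a\iota_{a'}\big(\E[Z_aZ_{a'}]-\varrho\big)\leq\frac{2L\cdot2+4L^2/L}{L^2}=\frac8L\,.
\]
In fact we may take $\varrho$ to be the rounded value, so that the off-diagonal differences lie in $[0,1/L)$. Then only the $2L(L-1)$ off-diagonal terms with $\iota_a=\iota_{a'}$ can be positive, and the bound improves to $6/L$.

Now average over $S_0$. Replacing $B'$ by $B$ in a list of $R$ sampled blocks changes the mean of $z$ by at most $\sqrt{6/L}$ in expected absolute value. We pass from $\nu_{r-1}$ to $\nu_r$ by $R$ such replacements, lowering the blocks one at a time from left to right. The expected payment is therefore at most $R^2\sqrt{6/L}\leq\eta$.
\end{proof}

\end{document}
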